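\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}

\title{Elementary Abelian $p$-groups are asymptotically CI \\ if and only if their rank is $o(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If two Cayley graphs of $\Z_p^n$ are isomorphic, then some group automorphism carries one connection set to the other with at most $np^{n-1}$ exceptions. Thus the question of Babai and Frankl has an asymptotically positive answer in every rank $n=o(p)$. This range is best possible: for each $\gamma>0$, in rank at least $\gamma p$ there are isomorphic undirected Cayley graphs for which every automorphism fails on a positive proportion of the group. We also prove that in rank at most $p+1$ every Cayley graph which is not a generalized wreath product is a CI-graph, and that for large $p$ this is no longer true by rank $3p$.
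\end{abstract}

\section*{Introduction}

Throughout, $p$ is an odd prime. For a subset $S$ of $V=\Z_p^n$, the Cayley graph $Cay(V,S)$ has an arc from $x$ to $y$ whenever $y-x\in S$. It is undirected if $S=-S$. It is a CI-graph if every $T$ with $Cay(V,T)\cong Cay(V,S)$ has the form $\sigma(S)$ with $\sigma\in GL(V)$. We call $V$ a CI-group if all its Cayley graphs, directed ones included, have this property.

Babai and Frankl \cite{BF} asked whether $\Z_p^n$ is always a CI-group. The answer is positive for $n\le4$ by Hirasaka and Muzychuk \cite{HM} and for $n=5$ by Feng and Kov\'acs \cite{FK}. Counterexamples were found by Nowitz \cite{No} for $\Z_2^6$, and for odd $p$ by Muzychuk \cite{Mu}, Spiga \cite{Sp} and Somlai \cite{So}, in ranks $2p-1+\binom{2p-1}{p}$, $4p-2$ and $2p+3$, respectively. The recent paper of P\'alfy \cite{Pa} reports an improvement to $2p+2$, and lists the gap between $5$ and $2p+2$ among the main open problems of the subject.

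These examples do not tell us how much of the connection set is determined by the graph. The two connection sets of \cite{So} differ in a proportion $2p^{-p-2}$ of the group. On the other side, the positive results say nothing from rank $6$ on. We therefore consider
\[
\delta(p,n)=\max_{Cay(V,S)\cong Cay(V,T)}\ \min_{\sigma\in GL(V)}\frac{|\sigma(S)\mathbin{\triangle}T|}{p^n}.
\]
Being a CI-group means $\delta(p,n)=0$. A sequence of groups $\Z_p^n$ with $p\to\infty$ will be called \emph{asymptotically CI} if $\delta(p,n)\to0$. We determine these sequences.

\begin{Thm}\label{thm1}
\begin{enumerate}
\item For all $p$ and $n$ we have $\delta(p,n)\le n/p$.
\item There are absolute constants $C,\varepsilon>0$ such that
\[ \delta(p,n)\ge\varepsilon (m/p)^2 \]
whenever $p>C$, $m$ is an integer with $30\le m\le p/10$, and $n\ge Cm\log(p/m)$. The bound is witnessed by undirected graphs.
\end{enumerate}
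Hence the groups $\Z_p^n$ are asymptotically CI if and only if $n/p\to0$.
\end{Thm}

For the last sentence, when $n\ge\gamma p$ we take $m=\lfloor\gamma'p\rfloor$ with $\gamma'>0$ small enough in terms of $\gamma$.

Part (a) comes from an exact result. Call $Cay(V,S)$ a \emph{generalized wreath product} if there are subgroups $0<K\le H<V$ such that $S\setminus H$ is a union of cosets of $K$. One may always take $K$ of order $p$ and $H$ of index $p$.

\begin{Thm}\label{thm2}
\begin{enumerate}
\item If $n\le p+1$, then every Cayley graph of $\Z_p^n$ is a CI-graph or a generalized wreath product.
\item For every large enough $p$ there is an $n\le3p$ such that $\Z_p^n$ has an undirected Cayley graph which is neither.
\end{enumerate}
\end{Thm}

For instance, if $n\le p+1$ and $|S\mathbin{\triangle}(S+w)|>p^{n-1}$ for all $w\ne0$, then $Cay(V,S)$ is a CI-graph.

We begin with the examples. They are built from the carry of addition modulo $p$, and the main work is to show that the carry cannot be removed even if a small proportion of errors is allowed. The positive results follow. For these we let the scalars act on a Sylow $p$-subgroup of the automorphism group, and use the weights of this action to bound the degrees of the polynomials occurring in it. The \emph{density} of a subset of a finite vector space is its size divided by the size of the space.

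\section*{The construction}

For a residue $s\in\Z_p$ let $\bar s\in\{0,\dots,p-1\}$ be its representative. Put
\[
\Pi=\{\,a\in\Z_p^3\mid a_1+a_2+a_3=0\,\},\qquad U=\Pi\oplus\Z_p,
\]
and define the \emph{carry} of $a\in\Pi$ by
\[ \kappa(a)=\frac{\bar a_1+\bar a_2+\bar a_3}{p}\bmod p. \]
Let $Y\cong\Z_p^{3p}$ have coordinates $y_{k,s}$, where $k\in\{1,2,3\}$ and $s\in\Z_p$. Every $a\in\Pi$ gives a linear form
\[ \lambda_a(y)=y_{1,a_1}+y_{2,a_2}+y_{3,a_3}. \]
Given a nonempty set $D\subseteq\Pi$, let
\[ W=Y\Big/\bigcap_{a\in D}\ker\lambda_a,\qquad V=U\oplus W. \]
The dimension of $V$ exceeds the rank of the forms $\lambda_a$, $a\in D$, by three.

For $a\in D$, $t\in\Z_p\setminus\{0\}$ and $s\in\Z_p$ define the \emph{cells}
\[
C(a,t,s)=\{\,(t(a,1),y)\in V\mid\lambda_a(y)=s\,\},\qquad C'(a,t,s)=C(a,t,s+t\kappa(a)).
\]
The cells $C(a,t,s)$ are pairwise disjoint and have density $p^{-4}$. A \emph{label} is a pair $i=\{(a,t,s),(a,-t,-s)\}$. Let $C_i$ be the union of the two cells $C$ that it indexes, and define $C_i'$ likewise. Then $C_i=-C_i$ and $C_i'=-C_i'$. For a set $I$ of labels our connection sets are
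\begin{equation}\label{sets}
S=\bigcup_{i\in I}C_i\qquad\mbox{and}\qquad T=\bigcup_{i\in I}C_i'.
\end{equation}
They define undirected graphs without loops. The set $I$ will be random.

It remains to choose $D$. Let $\Pi_\Z$ be the lattice of integer triples with sum zero. For $z\in\Pi_\Z$ and an integer $\rho\ge0$, the \emph{hexagon}
\[ \Hex(z,\rho)=\{\,a\in\Pi_\Z\mid |a_k-z_k|\le\rho\mbox{ for }k=1,2,3\,\} \]
has $3\rho^2+3\rho+1$ points. Let $30\le m\le p/10$, put $s_j=\lfloor p/2^j\rfloor$, and let $J$ be the first index with $s_J\le m/20$. Take the hexagon $\Hex(0,2m)$ and all hexagons $\Hex(z,m)$ whose centre $z$ is a coordinate permutation of
\begin{equation}\label{centres}
\pm(s_j,\ s_{j-1}-s_j,\ -s_{j-1})\qquad(j=1,\dots,J).
\end{equation}
Let $D_m\subseteq\Pi$ be the reduction modulo $p$ of their union. Reduction is injective on each of these hexagons.

Note that $s_{j-1}-s_j\in\{s_j,s_j+1\}$. So every coordinate of a point of these hexagons lies within $2m$ of one of the numbers $0,\pm s_0,\dots,\pm s_J$. Consequently
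\begin{equation}\label{rank}
\dim V=O(m\log(p/m))\qquad\mbox{for }D=D_m.
\end{equation}

\section*{Preliminary facts}

We need two facts about the carry: it is produced by a nonlinear map $U\to Y$, and it is far from being produced by a linear one. We write $\Delta_uf(x)=f(x+u)-f(x)$.

For $x\in\Pi$ put $\tilde x=(\bar x_1,\bar x_2,-\bar x_1-\bar x_2)\in\Pi_\Z$, and define $r:U\to Y$ by
\[ r(x,z)_{k,s}=\left\lfloor\frac{\bar s\,\bar z-\tilde x_k}{p}\right\rfloor\bmod p. \]

\begin{lem}\label{identity}
For all $a\in\Pi$ and $(x,z)\in U$ we have
\[ \lambda_a(r(x,z))=z\kappa(a)-\kappa(za-x). \]
In particular, for $u=t(a,1)$ the function $\lambda_a(\Delta_ur)$ is the constant $t\kappa(a)$.
\end{lem}

\begin{proof}
Over the integers,
\[ p\left\lfloor\frac{\bar a_k\bar z-\tilde x_k}{p}\right\rfloor=\bar a_k\bar z-\tilde x_k-\overline{za_k-x_k}. \]
Sum over $k$ and divide by $p$. For the second assertion observe that adding $t(a,1)$ to $(x,z)$ does not change $za-x$.
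\end{proof}

Let $b(D)$ be the minimum, over all linear maps $\theta:U\to Y$, of the number of $a\in D$ with $\lambda_a(\theta(a,1))\ne\kappa(a)$.

\begin{lem}\label{robust}
If $30\le m\le p/10$, then $b(D_m)>10^{-7}m^2$.
\end{lem}

\begin{proof}
Suppose that $\theta$ fails at no more than $10^{-7}m^2$ points of $D_m$. Define $F_k:\Pi_\Z\to\Z_p$ by
\[ F_k(a)=\theta(a,1)_{k,a_k}+\lfloor a_k/p\rfloor, \]
where $a$ is reduced modulo $p$ in the first term. By a \emph{$k$-line} we mean a line on which $a_k$ is constant. The function $F_k$ is affine on each $k$-line, and
\begin{equation}\label{jump}
F_1(a+(p,-p,0))=F_1(a)+1.
\end{equation}
Since $\kappa(a)=-\sum_k\lfloor a_k/p\rfloor$ for $a\in\Pi_\Z$, the map $\theta$ fails at $a$ precisely when $F_1(a)+F_2(a)+F_3(a)\ne0$. Call such a point \emph{wrong}. Each hexagon used in the definition of $D_m$ has at most $10^{-7}m^2$ wrong points.

\emph{Step 1. There is a $z\in\Hex(0,\lfloor m/20\rfloor)$ such that $\Hex(z,\rho)$ has at most $\rho^2/1000$ wrong points for every $1\le\rho\le m$.}

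Otherwise choose an offending hexagon around each of these centres, of which there are at least $m^2/400$. Select pairwise disjoint ones greedily, in order of decreasing radius. The selected hexagons with their radii doubled cover all the centres. As $|\Hex(z,2\rho)|\le19\rho^2$, the selected radii satisfy $\sum\rho^2\ge m^2/7600$. This gives more than $10^{-7}m^2$ wrong points in $\Hex(0,2m)$, a contradiction. Fix $z$ as in the statement.

\emph{Step 2. There are polynomial functions $Q_1,Q_2,Q_3:\Pi\to\Z_p$ with sum zero such that $Q_k$ is affine on each $k$-line and agrees with $F_k$ on $\Hex(z,25)$.}

By Step 1 there is no wrong point in $\Hex(z,30)$. Let $\Delta_1,\Delta_2,\Delta_3$ be the difference operators along $(0,1,-1)$, $(1,0,-1)$, $(1,-1,0)$, so that $\Delta_k^2F_k=0$. Up to a shift, $\Delta_2-\Delta_1$ equals $\Delta_3$. Hence the operator
\[ (\Delta_2+2\Delta_1)\,\Delta_2^2\,(\Delta_2-\Delta_1)^2 \]
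annihilates $F_2$ and $F_3$. It is congruent to $\Delta_2^5$ modulo $\Delta_1^2$, so $\Delta_2^5F_1=0$ on $\Hex(z,25)$.

Write $F_1(a)=f(a_1)+a_2g(a_1)$. The fifth differences of $f$ and $g$ vanish for $|a_1-z_1|\le25$, so on this interval both agree with polynomials of degree at most $4$ over $\Z_p$. This gives $Q_1$, of degree at most $5$. We get $Q_2$ and $Q_3$ by symmetry. Their sum has degree at most $5$ in $(a_1,a_2)$ and vanishes on a $6\times6$ grid, so it is zero.

\emph{Step 3. Spreading the agreement.}

Call a $k$-line of $\Pi_\Z$ \emph{bad} if $F_k$ and $Q_k$ are not identical on it. On a bad line they agree at no more than one of any $p$ consecutive points. We use the following observation.

\begin{quote}
$(*)$ Let a hexagon of radius $1\le\rho\le m$ have at most $\rho^2/1000$ wrong points. If it meets at most $\rho/4$ bad lines in each of two directions, then it meets at most $\rho/500$ bad lines in the third.
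\end{quote}

Indeed, a bad $k$-line in the third direction which meets the hexagon does so in at least $\rho+1$ points. At most $\rho/2$ of them lie on bad lines of the other directions, and at most one satisfies $F_k=Q_k$. The remaining points, at least $\rho/2$ in number, are wrong. This proves $(*)$.

No bad line meets $\Hex(z,25)$. Raising the radius by one brings in two new lines in each direction. So Step 1 and $(*)$ show, by induction on $\rho$, that $\Hex(z,\rho)$ meets at most $\rho/500$ bad lines in each direction for $25\le\rho\le m$.

For an integer $s$, let $\beta(s)$ be the largest number of bad $k$-lines with $|a_k\pm s|\le m$, the maximum being taken over $k$ and the choice of sign. Moving such an interval by one changes the number of bad lines by at most one. Since $|z_k|$ and $s_J$ are at most $m/20$, both $\beta(0)$ and $\beta(s_J)$ are at most $m/500+m/10\le m/8$.

If $\beta(s_j)\le m/8$ and $j\ge1$, then $\beta(s_{j-1}-s_j)\le m/8+1\le m/4$. Applying $(*)$ to the hexagons with centres (\ref{centres}) gives $\beta(s_{j-1})\le m/500$. We arrive at $\beta(p)\le m/8$. Hence for some $|s|\le m$ neither of the lines $a_1=s$ and $a_1=s+p$ is bad. But $Q_1$ depends only on $a$ modulo $p$, which contradicts (\ref{jump}).
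\end{proof}

\section*{Isomorphism}

\begin{prop}\label{iso}
For every $D$ and $I$, the sets (\ref{sets}) satisfy $Cay(V,S)\cong Cay(V,T)$.
\end{prop}

\begin{proof}
Regard $r$ as a map to $W$, and let $\phi(x,y)=(x,y+r(x))$ for $x\in U$ and $y\in W$. This is a permutation of $V$ which preserves the $U$-component of every difference. If $v=(x,y)$ and $v'-v=(u,w)$, then
\[ \phi(v')-\phi(v)=(u,\,w+\Delta_ur(x)). \]
By Lemma \ref{identity}, $v'-v\in C(a,t,s)$ if and only if $\phi(v')-\phi(v)\in C'(a,t,s)$.
\end{proof}

\section*{Checking the CI property}

We now show that no linear map brings $S$ close to $T$. It is convenient to exclude all affine maps, invertible or not.

\begin{prop}\label{random}
Let $p\ge11$, $0<b\le b(D)$ and $n=\dim V$. Suppose that $D$ has a subset $D_0$ of at least $b$ points, at most a tenth of which lie on any one line of $\Pi$. Put each label into $I$ independently with probability $1/2$. Then, with probability at least $1-p^{n(n+1)}e^{-bp^2/256}$, for every affine map $L:V\to V$ the set $\{\,v\mid1_S(v)\ne1_T(Lv)\,\}$ has density at least $b/(32p^2)$.
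\end{prop}

\begin{proof}
Fix $L$. Call $v$ \emph{misplaced} if $v\in C_i$ and $Lv\notin C_i'$ for some label $i$. We first show that the misplaced points have density at least $b/(2p^2)$. Let $\pi:V\to U$ be the projection.

Suppose that $\pi L\ne\pm\pi$. Let $\Omega$ be the union of the cells with $a\in D_0$; its density is at least $b(p-1)/p^3$. A nonzero affine function $\ell(u)+\ell'(y)+\alpha$ vanishes on at most a tenth of $\Omega$. Indeed, the proportion is $1/p$ if $\ell'\ne0$, and at most $1/(p-1)$ if $\ell'=0$ and $\alpha\ne0$. In the remaining case the assumption on $D_0$ applies. Thus $\pi Lv\ne\pm\pi v$ on at least $4/5$ of $\Omega$, and these points are misplaced.

Otherwise, as $L$ and $-L$ misplace the same points, we may assume that $L(u,y)=(u,\theta u+Ny+y_0)$ with $\theta$ and $N$ linear. The point $(t(a,1),y)$, with $a\in D$ and $t\ne0$, is misplaced unless
\[ t\big(\lambda_a(\theta(a,1))-\kappa(a)\big)=\lambda_a(y-Ny-y_0). \]
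Since $\theta$ lifts to a linear map into $Y$, the coefficient of $t$ is nonzero for at least $b$ points $a\in D$. For such an $a$ and each $y$, the equation holds for at most one $t$. So the misplaced points have density at least $b(p-2)/p^3$. In both cases the claim follows.

Next we fix a set $I_0$ of labels such that
\[ \Omega'=\Big\{\,v\in\bigcup_{i\in I_0}C_i\ \Big|\ Lv\notin\bigcup_{i\in I_0}C_i'\,\Big\} \]
has density at least $b/(8p^2)$. It exists because, for a uniformly random $I_0$, every misplaced point lies in $\Omega'$ with probability at least $1/4$.

Condition on $I\setminus I_0$. This determines $1_T(Lv)$ for all $v\in\Omega'$. For $i\in I_0$, let $\xi_i$ be the density of the set of $v\in\Omega'\cap C_i$ with $1_S(v)\ne1_T(Lv)$. The $\xi_i$ are independent and lie in $[0,2p^{-4}]$. Their sum has mean $\mu$ equal to half the density of $\Omega'$, so $\mu\ge b/(16p^2)$. By Chernoff's inequality,
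\[ \Pr\Big(\sum\xi_i\le\mu/2\Big)\le e^{-\mu p^4/16}\le e^{-bp^2/256}. \]
Finally, there are $p^{n(n+1)}$ affine maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Take $D=D_m$ and $b=10^{-7}m^2$, which Lemma \ref{robust} allows. Let $D_0$ be the reduction of $\Hex(0,2m)$. It has more than $12m^2$ points. A line contains at most $4m+1$ of them, because some coordinate is injective on the line.

By (\ref{rank}), the logarithm of the number of affine maps of $V$ is $O(m^2\log^3p)$. For large $p$ this is less than $bp^2/256$. Propositions \ref{iso} and \ref{random} therefore give the required $S$ and $T$ in $V$, with $\varepsilon=10^{-7}/32$.

For a larger rank take $S\times V'$ and $T\times V'$ in $V\oplus V'$. The graphs are isomorphic by $\phi\times\mathrm{id}$. If $\sigma$ is linear on $V\oplus V'$, then for each fixed $v'\in V'$ the $V$-component of $\sigma(v,v')$ is an affine function of $v$. So the same lower bound holds.
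\end{proof}

\section*{Indecomposable graphs}

For the positive results let $V=\Z_p^n$ have basis $e_1,\dots,e_n$, and put $V_i=\langle e_1,\dots,e_i\rangle$. We work with \emph{colourings}, that is, functions $c$ from $V$ to a finite set. An isomorphism from $c$ to $c'$ is a permutation $\phi$ of $V$ with
\[ c'(\phi(y)-\phi(x))=c(y-x)\qquad(x,y\in V). \]
We call $c$ \emph{decomposable} if there are a subspace $H$ of codimension one and a nonzero $w\in H$ such that $c(u+w)=c(u)$ for all $u\notin H$. Thus $1_S$ is decomposable if and only if $Cay(V,S)$ is a generalized wreath product.

\subsection*{Rank at most $p+1$}

Let $\tau_v$ be the translation by $v$, and let $\Tr$ be the group of translations. Let $\Sigma$ be the $p$-group of all permutations
\begin{equation}\label{triangular}
g(x)=x+\sum_{i=1}^nf_i(x_{i+1},\dots,x_n)\,e_i.
\end{equation}
Equivalently, $g\in\Sigma$ if $g(x+v)\equiv g(x)+v\pmod{V_{i-1}}$ for all $i$, all $x$ and all $v\in V_i$. The multiplicative group $\Lambda=\Z_p^{*}$ acts on $\Sigma$ by $g^t(x)=t^{-1}g(tx)$.

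The next lemma combines Schur's multiplier argument \cite[Theorem 23.9]{Wi} with the usual Sylow reduction \cite{Ba,HM}.

\begin{lem}\label{normal}
Let $c$ and $c'$ be isomorphic colourings.
\begin{enumerate}
\item For $t\in\Lambda$, every isomorphism from $c$ to $c'$ is also an isomorphism from $u\mapsto c(tu)$ to $u\mapsto c'(tu)$.
\item After composing $c$ and $c'$ with suitable elements of $GL(V)$, there is an isomorphism $\phi\in\Sigma$ from $c$ to $c'$ which is fixed by $\Lambda$. The group $P=Aut(c)\cap\Sigma$ is $\Lambda$-invariant and contains $\Tr$ and $\phi^{-1}\Tr\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a prime $q\ne p$ and a colour class $S$, the adjacency matrix of $Cay(V,qS)$ is congruent modulo $q$ to the $q$th power of that of $Cay(V,S)$. This gives the assertion for $t=q^{-1}$, and these elements generate $\Lambda$.

(b) By Sylow's theorem there is an isomorphism $\psi$ such that $\Tr$ and $\psi^{-1}\Tr\psi$ generate a $p$-subgroup $Q$ of $Aut(c)$. This transitive $p$-group has a chain of block systems with blocks of sizes $1,p,\dots,p^n$. Both $Q$ and $\psi Q\psi^{-1}$ contain $\Tr$, so these blocks and their images under $\psi$ are cosets of subspaces. Changing coordinates on both sides, we may assume that the subspaces are the $V_i$.

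An element of $Q$ fixing $x$ fixes each of the $p$ cosets of $V_{i-1}$ in $x+V_i$. Applying this to $\tau_{x-g(x)}g$ for $g\in Q$ shows that $Q\le\Sigma$. Now $\psi^{-1}\tau_{e_i}\psi$ acts on $V/V_{i-1}$ as $x\mapsto x+f(x)e_i$ with $f\ne0$. It commutes with the transitive subgroup $\psi^{-1}\Tr\psi$ of $\Sigma$, so $f$ is a constant $a_i$. Thus $\psi(x+a_ie_i)\equiv\psi(x)+e_i\pmod{V_{i-1}}$, and rescaling the coordinates of the target puts $\psi$ in $\Sigma$.

By (a), $\Lambda$ preserves $P$ and the set $\psi P$ of all isomorphisms lying in $\Sigma$. So $P\rtimes\Lambda$ acts on $\psi P$, with $P$ regular. A point stabilizer is a complement to $P$, and is conjugate to $\Lambda$ by the Schur--Zassenhaus theorem. Hence $\Lambda$ fixes some $\phi\in\psi P$.
\end{proof}

We represent functions $V\to\Z_p$ by polynomials of degree less than $p$ in each variable. The degree of a vector-valued function is the largest total degree of its coordinates. Every $\Delta_u$ lowers the degree. If $f$ has degree $d\ge1$, then some $\Delta_{e_l}f$ is nonzero of degree exactly $d-1$. The formal partial derivative is given by
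\begin{equation}\label{derivative}
\partial_l=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}\,\Delta_{e_l}^j,
\end{equation}
and $\partial_lf=0$ if and only if $f$ does not depend on $x_l$.

A vector in a $\Z_p\Lambda$-module has \emph{weight} $j$, taken modulo $p-1$, if every $t\in\Lambda$ multiplies it by $t^j$. Every such module is the direct sum of its weight spaces.

Keep $P$ as in Lemma \ref{normal}, and let
\[ N_i=\{\,g\in P\mid g(x)-x\in V_i\mbox{ for all }x\,\}. \]
In the notation of (\ref{triangular}), $\pi_i(g)=f_i$ defines a homomorphism from $N_i$ onto a vector space $M_i$ of functions on $V/V_i$. We have $\pi_i(h^{-1}gh)=f_i\circ h$ for $h\in P$, and $\pi_i(g^t)(x)=t^{-1}f_i(tx)$. So $M_i$ is closed under composition with elements of $P$, in particular under differences. It is also a $\Lambda$-module, under an action for which monomials of degree $d$ have weight $d-1$.

\begin{lem}\label{degree}
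If $c$ is indecomposable and $1\le i\le\min(n,p-1)$, then all functions in $M_i$ have degree at most $i-1$.
\end{lem}

\begin{proof}
Let $i$ be the first index for which this fails. Taking differences, we find in $M_i$ a function of degree exactly $i$. Let $A$ be the subgroup of those $g\in N_i$ for which $g(x)-x$ depends only on $x+V_i$.

\emph{Step 1. The space $\pi_i(A)$ contains a function of degree $i$.}

We show that the weights of $M_i/\pi_i(A)$ are among $0,\dots,i-2$. This suffices. Since $i\le p-1$, the weight space of $M_i$ of weight $i-1$ then lies in $\pi_i(A)$, and the component of weight $i-1$ of a function of degree $i$ again has degree $i$.

For $0\le k\le i-1$, let $A_k$ consist of those $g\in N_i$ for which $f_{k+1},\dots,f_i$ do not depend on $x_1,\dots,x_i$. Equivalently, $g$ commutes on $V/V_k$ with the translations by elements of $V_i$. These are $\Lambda$-invariant subgroups, and
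\[ A=A_0\le A_1\le\dots\le A_{i-1}=N_i. \]
Fix $1\le k\le i-1$, and for $g\in A_k$ put
\[ \Theta(g)=(\partial_{k+1}f_k,\dots,\partial_if_k). \]
Then $\Theta(g)=0$ if and only if $g\in A_{k-1}$. For $k<l\le i$, the commutator $g^{-1}\tau_{e_l}^{-1}g\tau_{e_l}$ lies in $N_k$, and its image under $\pi_k$ is $\Delta_{e_l}f_k$. By (\ref{derivative}), $\Theta$ therefore takes values in $E=M_k^{\,i-k}$.

The $k$th function of a product $gh$ is $f_k^{(g)}\circ h+f_k^{(h)}$. For $h\in A_k$ and $k<l\le i$, composition with $h$ commutes with $\Delta_{e_l}$ on functions on $V/V_k$, and hence with $\partial_l$. It follows that
\begin{equation}\label{cocycle}
\Theta(gh)=\Theta(g)\circ h+\Theta(h),\qquad\Theta(g^t)(x)=\Theta(g)(tx).
\end{equation}
Let $\Lambda$ act on $E$ by $F(x)\mapsto F(tx)$, so that $\Theta$ is equivariant. By the minimality of $i$, the weights of this action are among $0,\dots,k-1$.

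Put $E_0=E$, and let $E_{j+1}$ be spanned by the $F\circ h-F$ with $F\in E_j$ and $h\in A_k$. These spaces are invariant under $A_k$ and $\Lambda$. They decrease to $0$ because $A_k$ is a $p$-group. By (\ref{cocycle}), the sets $B_j=\Theta^{-1}(E_j)$ form a chain of $\Lambda$-invariant subgroups from $A_k$ down to $A_{k-1}$. Moreover, $\Theta$ induces an equivariant homomorphism $B_j\to E_j/E_{j+1}$ with kernel $B_{j+1}$.

The module $\pi_i(B_j)/\pi_i(B_{j+1})$ is a quotient of $B_j/B_{j+1}$, so its weights are among $0,\dots,k-1$. Letting $j$ and $k$ vary completes Step 1.

\emph{Step 2. The contradiction.}

Let $R$ be the set of functions $g(x)-x$ with $g\in A$. It is a translation-invariant vector space of functions $V/V_i\to V_i$. For $u\in V$, the subspace
\[ Z_u=\{\,\Delta_uf(x)\mid f\in R\,\}\le V_i \]
does not depend on $x$. Since $A\le Aut(c)$,
\begin{equation}\label{twins}
c(u+z)=c(u)\qquad\mbox{for all }z\in Z_u.
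\end{equation}
By Step 1, taking differences if necessary, $R$ contains a function $f$ of degree exactly $i$. Then
\[ B(u_1,\dots,u_i)=\Delta_{u_1}\cdots\Delta_{u_i}f \]
is a nonzero multilinear map $V^i\to V_i$. It vanishes if some argument lies in $V_i$. Since the difference operators commute, $B(u_1,\dots,u_i)\in Z_{u_j}$ for every $j$.

We choose $u_1,\dots,u_i$ in turn. Let $X_j$ be the span of the values of $B$ when its first $j$ arguments are $u_1,\dots,u_j$. Thus $X_0\ne0$. Suppose that $X_{j-1}$ contains some $w\ne0$. The vectors $u$ for which $B(u_1,\dots,u_{j-1},u,\cdot,\dots,\cdot)$ vanishes identically form a proper subspace containing $V_i$. Enlarge it to a subspace $H$ of codimension one.

As $w\in H$ and $c$ is indecomposable, there is a $u_j\notin H$ with $c(u_j+w)\ne c(u_j)$. By (\ref{twins}), $w\notin Z_{u_j}$. Hence
\[ 0\ne X_j\le X_{j-1}\cap Z_{u_j}<X_{j-1}. \]
We obtain a chain $V_i\ge X_0>X_1>\dots>X_i>0$, which is impossible since $\dim V_i=i$.
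\end{proof}

The following proposition contains Theorem \ref{thm2}(a).

\begin{prop}\label{exact}
Let $n\le p+1$, and let $c$ be an indecomposable colouring of $\Z_p^n$. If $c'$ is isomorphic to $c$, then $c'\circ\sigma=c$ for some $\sigma\in GL(V)$.
\end{prop}

\begin{proof}
We show that the isomorphism $\phi$ of Lemma \ref{normal} is linear. Write it in the form (\ref{triangular}), and suppose that $i$ is the largest index for which $f_i$ is not linear. Since $\Lambda$ fixes $\phi$, all monomials of $f_i$ have degree congruent to $1$ modulo $p-1$. Thus $\deg f_i\ge p$. This requires at least two variables, so $i\le n-2\le p-1$.

The map $\sigma(x)=x+\sum_{j>i}f_j(x)e_j$ is linear, and $\psi=\sigma^{-1}\phi$ satisfies
\[ \psi(x)\equiv x+f_i(x)e_i\pmod{V_{i-1}}. \]
We have $\psi^{-1}\Tr\psi=\phi^{-1}\Tr\phi\le P$. So for every $v$ the commutator $\psi^{-1}\tau_v^{-1}\psi\tau_v$ lies in $N_i$, and its image in $M_i$ is $\Delta_vf_i$. For a suitable $v$ this has degree at least $p-1\ge i$, contrary to Lemma \ref{degree}.
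\end{proof}

\subsection*{Rank at most $3p$}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Return to the construction and take $D=\Pi$. Every $\lambda_a$ vanishes on the three-dimensional space of vectors $y_{k,s}=\alpha s+\beta_k$ with $\beta_1+\beta_2+\beta_3=0$. Hence $\dim V\le3p$.

Apply Proposition \ref{random} with $m=\lfloor p/10\rfloor$, and with $b$ and $D_0$ as in the proof of Theorem \ref{thm1}(b). With probability tending to $1$ as $p\to\infty$, the density of $\sigma(S)\mathbin{\triangle}T$ exceeds a positive absolute constant for all $\sigma\in GL(V)$. By Chernoff's inequality we may also require that, for every $a$ and every $t\ne0$, between $p/3$ and $2p/3$ of the $p$ cells $C(a,t,s)$ lie in $S$.

We add two more directions. Let $d_1=(0,1,-1)$ and $d_2=(1,0,-1)$. For $k=1,2$ and a $k$-line $\ell$ of $\Pi$ put
\begin{equation}\label{infinity}
\mu_k=\sum_{a\in\ell}\lambda_a.
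\end{equation}
This form is the sum of all coordinates $y_{l,s}$ with $l\ne k$, so it does not depend on $\ell$. The sum $\sum_{a\in\ell}\kappa(za-x)$ is unchanged when $d_k$ is added to $x$: its terms are permuted if $z\ne0$, and it is zero in $\Z_p$ if $z=0$. By Lemma \ref{identity}, $\mu_k\circ r$ is thus invariant under translation by $(d_k,0)$. So the map $\phi$ of Proposition \ref{iso} is an automorphism of $Cay(V,S_\infty)$, where
\[ S_\infty=\{\,(t(d_k,0),y)\mid k\in\{1,2\},\ t\ne0,\ \mu_k(y)=0\,\}. \]
The symmetric sets $S^*=S\cup S_\infty$ and $T^*=T\cup S_\infty$ therefore have isomorphic Cayley graphs. As $S_\infty$ has density $O(p^{-2})$, they are not linearly equivalent for large $p$.

Suppose that $1_{S^*}$ is decomposable, with $H$ and $w=(u_0,y_0)$ as in the definition. Then $S^*\mathbin{\triangle}(S^*-w)$ has density at most $1/p$.

Assume first that $u_0\ne0$. For all $u\in U$ outside a set of density $O(1/p)$ we have $u=t(a,1)$ and $u+u_0=t'(a',1)$ with $tt'\ne0$ and $a\ne a'$. The forms $\lambda_a$ and $\lambda_{a'}$ are linearly independent. So for a random $y\in W$ the events $(u,y)\in S^*$ and $(u,y)+w\in S^*$ are independent, with probabilities in $[1/3,2/3]$. Exactly one of them occurs with probability at least $4/9$, a contradiction for large $p$.

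Hence $u_0=0$ and $y_0\ne0$. Regard $\Pi$ as an affine part of the projective plane of $U$, with $d_1$ and $d_2$ at infinity. The $u$ with $\{u\}\times W\subseteq H$ are contained in a two-dimensional subspace of $U$, that is, in a projective line $\ell_0$. If $a\in\Pi\setminus\ell_0$, then some coset of $\langle w\rangle$ in $\{(a,1)\}\times W$ lies outside $H$. The function $1_{S^*}$ is constant on this coset, which forces $\lambda_a(y_0)=0$. In the same way $\mu_k(y_0)=0$ if $d_k\notin\ell_0$.

A point $a\in\Pi\cap\ell_0$ lies on a $k$-line $\ell$ different from $\ell_0$, with $k=1$ or $2$. All other points of $\ell$, and $d_k$ as well, are off $\ell_0$. So (\ref{infinity}) gives $\lambda_a(y_0)=0$ here too. Thus $y_0=0$ in $W$, a contradiction.
\end{proof}

\section*{The upper bound}

A decomposable colouring has a direction in which it is almost periodic. We factor out all such directions, at a cost of $1/p$ for each dimension. Theorem \ref{thm1}(a) is the case $c=1_S$, $c'=1_T$ of the following statement.

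\begin{prop}
Let $c$ and $c'$ be isomorphic colourings of $V=\Z_p^n$, where $n\ge1$. Then there is a $\sigma\in GL(V)$ such that
\[ \{\,u\in V\mid u=0\mbox{ or }c'(\sigma u)\ne c(u)\,\} \]
has density at most $n/p$.
\end{prop}

\begin{proof}
We use induction on $n$, and may assume that $n<p$. By Lemma \ref{normal} we may also assume that there is an isomorphism $\phi\in\Sigma$. It preserves the last coordinate of every difference. So we can replace $c$ and $c'$ by the finer colourings $u\mapsto(c(u),u_n)$ and $u\mapsto(c'(u),u_n)$. If $c$ is now indecomposable, as it is when $n=1$, then Proposition \ref{exact} finishes the proof. Suppose that it is decomposable.

Let $\rho(v)$ be the density of $\{\,u\mid c(u+v)\ne c(u)\,\}$. Clearly $\rho(v+v')\le\rho(v)+\rho(v')$. Put
\[ K_0=\{\,v\mid\rho(tv)\le1/p\mbox{ for all }t\in\Lambda\,\},\qquad K=\langle K_0\rangle,\qquad k=\dim K. \]
The vector $w$ in the definition of decomposability lies in $K_0$, while $\rho(v)=1$ if $v_n\ne0$. So $1\le k\le n-1$. Using a basis of $K$ contained in $K_0$, we get
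\begin{equation}\label{small}
\rho(v)\le k/p\qquad\mbox{for all }v\in K.
\end{equation}

Define $K_0'$ and $K'$ from $c'$ in the same way. The number $\rho(t(y-x))$ is the density of the set of $z$ with $c(t(z-x))\ne c(t(z-y))$. By Lemma \ref{normal}(a), $\phi$ is therefore an isomorphism from $Cay(V,K_0)$ to $Cay(V,K_0')$. It maps connected components to connected components, that is, cosets of $K$ onto cosets of $K'$.

Colour each element of $V/K$ by the multiset of the values of $c$ on that coset, and colour $V/K'$ similarly using $c'$. The colour of $y-x+K$ is the multiset of the $c(z-x)$ with $z\in y+K$. Hence $\phi$ induces an isomorphism between these two colourings. By induction there is a linear bijection $\bar\sigma:V/K\to V/K'$ which preserves colours on a set of nonzero cosets of density at least $1-(n-k)/p$. Call these cosets \emph{good}.

Choose $\sigma_0\in GL(V)$ which maps $K$ onto $K'$ and induces $\bar\sigma$. Put
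\[ \sigma(u)=\sigma_0(u)+\theta(u+K), \]
where $\theta:V/K\to K'$ is a uniformly random linear map. Then $\sigma\in GL(V)$. If $u+K$ is good, then $\sigma u$ is uniformly distributed in $\bar\sigma(u+K)$. So $c'(\sigma u)$ has the same distribution as $c(u+v)$ for a uniformly random $v\in K$. By (\ref{small}), the set of $u$ in good cosets with $c'(\sigma u)\ne c(u)$ has expected density at most $k/p$. Some $\sigma$ attains this bound, and the remaining cosets add at most $(n-k)/p$.
\end{proof}

\section*{Connection to previous results}

\subsection*{The examples}

Our connection sets are unions of affine hyperplanes in the cosets of a subspace, and our isomorphism translates each of these cosets. This pattern is taken from Muzychuk \cite{Mu}, Spiga \cite{Sp} and Somlai \cite{So}. The polynomials of \cite{So}, which are combinations of $p$th powers divided by $p$, are a polynomial form of the carry. Here the quotient $U$ has dimension three, which is what allows the obstruction to fill a positive proportion of the group.

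Lemma \ref{robust} is related to the theorem that every system of digits for $\Z_{p^2}$ produces a carry in a positive proportion of additions, see Diaconis, Shao and Soundararajan \cite{DSS} and Alon \cite{Al}. A change of digits corresponds to functions $F_k$ which are constant on the $k$-lines. We have to allow affine functions, and to work with few lines. The argument of Step 3 is in the spirit of the self-correction of Blum, Luby and Rubinfeld \cite{BLR}.

\subsection*{The positive results}

The division into decomposable and indecomposable objects comes from the theory of Schur rings, and it organizes the proof for rank $5$ in \cite{FK}. The decomposable case is studied further by Kov\'acs and Ryabov \cite{KR}. Lemma \ref{degree} is modelled on the fact that a complex linear Lie algebra without elements of rank one has only finitely many nonzero prolongations, see \cite{GQS}.

We have not determined the largest rank for which $\delta(p,n)$ is exactly zero. Theorem \ref{thm1}(b) with $m=30$ shows that this rank is $O(\log p)$. So the linear order of the bounds in \cite{Sp,So} is the true order for the asymptotic problem and for indecomposable graphs, but not for the exact problem. The rate at which $\delta(p,n)$ tends to zero also remains open. For $n\le p/2$ and $n$ above a suitable multiple of $\log p$, our bounds place it between a constant multiple of $(n/p)^2/\log^2(p/n)$ and $n/p$.

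\end{document}
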